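# Efficient estimation of the pole of a cyclic long-memory process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Gaussian process, observed for a time $T$, has a spectral pole of order $2\alpha$ at an unknown frequency $s$. We construct a semiparametric estimator of $s$ that converges at the exact rate $T$, and we identify its limit law. It attains the sharp minimax constant, even against estimators that know every other feature of the spectrum, and it comes with asymptotically exact confidence intervals. No regular estimator can be asymptotically normal at this rate. In the model of Ayache, Fradon, Nanayakkara and Olenko we obtain a joint limit theorem for $(s,\alpha)$ at the optimal rates $(T,T^{4/9})$, in place of $o(T^{2/9})$.

## 1. Introduction

### Known results

Ayache, Fradon, Nanayakkara and Olenko [1] consider a centred stationary Gaussian process on $\mathbb R$ with spectral density
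$$f(\lambda)=h(\lambda)\,|\lambda^2-s^2|^{-2\alpha},\qquad s>1,\quad 0<\alpha<1/2. \tag{1}$$
The unknown function $h\ge0$ is even, bounded, $C^4$ and positive near $\pm s$. It satisfies $h(0)=1$, $h^{(i)}(0)=0$ for $1\le i\le4$, and $\int h(\lambda)(1+|\lambda|)^{-\varepsilon}d\lambda<\infty$ for all $\varepsilon>0$.

Their main theorem gives an asymptotically normal estimator of $(s,\alpha)$ with rate $\sqrt{m_j}$, where $m_j=o(a_j^4)$ and $a_j$ is a filter scale. It uses at least $\lfloor m_ja_{j+1}^4\rfloor$ filters whose spacing is of order $a_{j+2}$. It therefore needs an observation time $T\ge c\,m_ja_j^5$, so its rate is $o(T^{2/9})$. A strongly consistent version for sampled data is given in [2].

Stronger results are known in discrete time.

* In parametric models, Giraitis, Hidalgo and Robinson [3] proved that the Whittle estimator of $s$ has rate $T$. They left its limit law open.
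* Chung [4] proposed a limit law for a parametric least-squares estimator, but without a consistency proof (see [5]). Large-sample approximations for a parametric Whittle-type likelihood are developed in [6].
* In semiparametric models, Hidalgo and Soulier [7], following Yajima [8], obtained the rate $T$ up to logarithmic factors for the maximiser of the periodogram. They also showed that $T$ cannot be exceeded, and gave rate-optimal estimators of $\alpha$.
* Hidalgo [9] obtained a semiparametric limit law. It is normal, with rate at best $T^{1-\varepsilon}$. His estimator of $\alpha$ is asymptotically normal at rate $T^{2/5}$.

### What is new

To my knowledge, the following results are new.

1. A semiparametric estimator of $s$ with exact rate $T$, together with its limit law and convergence of all moments.
2. The sharp asymptotic minimax constant. Not knowing $\alpha$ and $h$ costs nothing.
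3. Confidence intervals of length $O_P(1/T)$ with asymptotically exact coverage.
4. The impossibility of regular asymptotic normality at rate $T$.

All four hold in continuous and in discrete time. The limit law and the intervals extend to non-Gaussian linear processes. We also prove a joint limit theorem with an asymptotically normal estimator of $\alpha$, whose rate in (1) is the optimal $T^{4/9}$. That rate is what the theory for a known pole [10, 11] suggests. None of the conditions on $h$ at the origin is needed.

We do not treat poles at $0$ or $\pi$, and we do not find the limit law of the Whittle estimator itself.

The use of Pitman-type Bayes estimators follows Ibragimov and Has'minskii [12]. The pilot estimator is that of [7, 8], and rounding it is Le Cam's device.

## 2. Results

Let $X$ be real, centred, stationary and Gaussian, with covariance function $\int_\Lambda e^{it\lambda}f(\lambda)d\lambda$.

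* In *continuous time*, $\Lambda=\mathbb R$ and we observe $X$ on $J_T=[-T/2,T/2]$.
* In *discrete time*, $\Lambda=[-\pi,\pi]$ and we observe $T$ consecutive values, labelled by $J_T=\{-\frac{T-1}2,\dots,\frac{T-1}2\}$. Integrals over $J_T$ are then sums.

For $0<\alpha<1/2$ and $\delta>0$, let $\mathcal F(\alpha,\delta)$ be the class of even $f\ge0$ with $\int f\le1/\delta$ such that
$$f(\lambda)=|\lambda-s|^{-2\alpha}g(\lambda)\ \text{ if }|\lambda-s|\le\delta,\qquad f(\lambda)\le1/\delta\ \text{ if }\big||\lambda|-s\big|>\delta .$$
Here $g\in C^1$, $\delta\le g\le1/\delta$ and $|g'|\le1/\delta$. The pole $s$ lies in $[2\delta,1/\delta]$ in continuous time and in $[2\delta,\pi-2\delta]$ in discrete time. Every density (1) belongs to such a class, with $g\in C^4$.

### The limit variable

Put
$$e_u(x)=\frac{\sin\pi(x-u)}{\pi(x-u)},\qquad \Gamma_{kl}(u,a)=\int_{\mathbb R}e_k(x)e_l(x)|x-u|^{-2a}dx\quad(k,l\in\mathbb Z).$$
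Write $\Gamma_W$ for the submatrix indexed by $W\subset\mathbb Z$. Let $P_u$ be the law of the centred complex Gaussian sequence $Y$ with $EY_k\overline{Y_l}=\Gamma_{kl}(u,\alpha)$ and $EY_kY_l=0$.

Section 4 shows that the $P_u$ are equivalent and that a jointly measurable version of $L(u)=dP_u/dP_0$ is almost surely integrable in $u$. Define
$$\Pi(du)=p(u)\,du=\frac{L(u)\,du}{\int L},\qquad \zeta=\int u\,\Pi(du).$$
Let $\xi_\alpha$ have the law of $2\pi\zeta$ under $P_0$, and let $V_\alpha=E\xi_\alpha^2$. Both depend on $\alpha$ only.

### The estimator

Fix an integer $r\ge1$ and a constant $b>0$. Put
$$\Delta=\frac{2\pi}T,\quad K=\big\lceil e^{\sqrt{\log T}}\big\rceil,\quad m=\big\lfloor bT^{2r/(2r+1)}\big\rfloor,\quad Z_k=\frac1{\sqrt{2\pi T}}\int_{J_T}e^{-ik\Delta t}X(t)\,dt .$$
Note that $K$ grows faster than every power of $\log T$ and more slowly than every positive power of $T$.

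**Step 1.** Let $\tilde k$ maximise $|Z_k|$ over $1\le k\le T^2$ in continuous time, or over $1\le k\le T/2$ in discrete time. Let $k_*$ be a multiple of $K$ nearest to $\tilde k$.

**Step 2.** For $0\le i\le r+1$, let $S_i$ be the average of $|Z_k|^2$ over $2^im<|k-k_*|\le2^{i+1}m$. Define
$$\rho(x)=\sum_{i=0}^{r+1}\rho_ix^i=\frac{1-x}{2\log2}\prod_{j=1}^r\frac{2^j-x}{2^j-1},\qquad \eta(a)=\int_1^2y^{-2a}dy .$$
Let $\hat\alpha$ be the projection of $\sum_i\rho_i\log S_i$ onto $[1/T,\,1/2-1/T]$, and let $\hat\sigma^2=S_0m^{2\hat\alpha}/\eta(\hat\alpha)$. If some $S_i$ vanishes, take $\hat\alpha=1/4$ and $\hat\sigma=1$.

**Step 3.** Let $U=[k_*-2K,k_*+2K]$, $W=U\cap\mathbb Z$ and $\hat\Gamma(u)=\hat\sigma^2\Gamma_W(u,\hat\alpha)$. Let $\hat\Pi$ be the probability measure on $U$ with density proportional to
$$\det\hat\Gamma(u)^{-1}\exp\big(-Z_W^*\hat\Gamma(u)^{-1}Z_W\big).$$
Set $\hat s=\Delta\int u\,\hat\Pi(du)$, and let $\hat q_\gamma$ be the $\gamma$-quantile of $\hat\Pi$.

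**Theorem 1.** *Let $T\to\infty$. In (a) and (b), the density $f\in\mathcal F(\alpha,\delta)$ may depend arbitrarily on $T$.*

*(a) $T(\hat s-s)\Rightarrow\xi_\alpha$, with convergence of all moments.*

*(b) For $0<\gamma<1$, the interval $[\Delta\hat q_{\gamma/2},\Delta\hat q_{1-\gamma/2}]$ has length $O_P(1/T)$. It contains $s$ with probability tending to $1-\gamma$.*

*(c) If $f$ is fixed and $g\in C^r$, then*
$$\big(T(\hat s-s),\ \sqrt m(\hat\alpha-\alpha)\big)\Rightarrow(\xi_\alpha,\mathcal N),$$
*where $\mathcal N$ is independent of $\xi_\alpha$ and is centred normal with variance*
$$v_{\alpha,r}=\frac{\eta(2\alpha)}{\eta(\alpha)^2}\sum_i2^{-i-1}\rho_i^2 .$$
*Moreover, $\sqrt m(\hat\alpha-\alpha)=O_P(1)$ uniformly over $\alpha$ in compact subsets of $(0,1/2)$ and over $f\in\mathcal F(\alpha,\delta)$ with $\|g\|_{C^r}\le1/\delta$.*

*(d) In discrete time, the weak convergence in (a) and statement (b) also hold for a linear process $X(t)=\sum_ja_{t-j}\varepsilon_j$ with spectral density in $\mathcal F(\alpha,\delta)$. Here the $\varepsilon_j$ are i.i.d. with mean $0$, variance $1$ and $E|\varepsilon_0|^q<\infty$ for some $q>4$.*

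In model (1) we may take $r=4$, which gives $\sqrt m\asymp T^{4/9}$.

For lower bounds, fix $\alpha$, a pole $s$, and an even positive $C^1$ function $h$. In continuous time consider the family
$$f_{s'}(\lambda)=h(\lambda)|\lambda^2-s'^2|^{-2\alpha},\qquad h(\lambda)\asymp(1+|\lambda|)^{-p}\ \text{ for some }p\ge1. \tag{2}$$
In discrete time take instead $f_{s'}(\lambda)=h(\lambda)|\cos\lambda-\cos s'|^{-2\alpha}$. Some lower bound on $h$ is necessary in (2): if $h$ has compact support, the paths are analytic and any segment determines $f$.

**Theorem 2.** *Parts (a) and (b) concern these families, and the estimators $\tilde s$ may depend on $\alpha$, $h$ and $s$.*

*(a) We have*
$$\lim_{M\to\infty}\liminf_{T\to\infty}\ \inf_{\tilde s}\sup_{|s'-s|\le M/T}T^2E_{s'}(\tilde s-s')^2=V_\alpha .$$
*Hence, for small $\delta$, the minimax mean squared error over $\mathcal F(\alpha,\delta)$ is $(V_\alpha+o(1))T^{-2}$, and $\hat s$ attains it.*

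*(b) Suppose $\tilde s$ is regular: for each fixed $y$, under $s'=s+y/T$, the variable $T(\tilde s-s')$ converges to a law $\mu$ that does not depend on $y$. Then $\mu([t,\infty))\ge ce^{-Ct}$ for all $t\ge0$ and some $c,C>0$. In particular, $\mu$ is not normal.*

*(c) Let $h_0(\lambda)=(1+\lambda^6)^{-1}$, $s>1$ and $\varepsilon_0>0$. Consider the densities (1) with pole $s$, exponent $\alpha'\in[\alpha,\alpha+\varepsilon_0]$ and $\|h-h_0\|_{C^4}\le\varepsilon_0$. Over this set, for some $c>0$,*
$$\liminf_{T\to\infty}\ \inf_{\tilde\alpha}\ \sup P\big(T^{4/9}|\tilde\alpha-\alpha'|\ge c\big)\ge1/4 .$$

**Proposition 3.** *The variable $\xi_\alpha$ is symmetric and satisfies $ce^{-Ct}\le P(\xi_\alpha\ge t)\le Ce^{-ct}$ for $t\ge0$. Also $V_\alpha\ge(1-2\alpha)/\alpha^2$.*

## 3. Tools

Constants $c,C$ may change from line to line. We write TV for total variation distance, KL for relative entropy, and $\psi(y)=y-1-\log y$.

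Pinsker's inequality and the bound $\psi(y)\le(y-1)^2$ for $y\ge1/2$ give, in every dimension,
$$\mathrm{TV}\big(N(0,\Sigma_1),N(0,\Sigma_0)\big)\le C\|\Sigma_0^{-1}\|\,\|\Sigma_1-\Sigma_0\|_{HS}. \tag{3}$$
For a test $0\le\phi\le1$, the data-processing inequality gives
$$E_{Q_1}\phi\cdot\log(1/E_{Q_0}\phi)\le \mathrm{KL}(Q_1|Q_0)+\log2. \tag{4}$$

Fix a Schwartz function $\varphi$ whose Fourier transform equals $1$ near $[-1,1]$. If a continuous function $F$ has polynomial growth and Fourier support in $[-\omega,\omega]$, then $F=F*\omega\varphi(\omega\,\cdot)$. By Cauchy–Schwarz, for every $N$,
$$|F(x)|^2\le C_N\,\omega\int|F(y)|^2(1+\omega|x-y|)^{-N}dy. \tag{5}$$

The next lemma is a form of Berezin's trace inequality.

**Lemma 4.** *Let $w_0,w_1>0$ a.e., and let $\mathcal V\subset L^2(w_0)\cap L^2(w_1)$ be a complex vector space of functions. Let $Q_i$ be the law of the centred circular Gaussian process, linear in $F\in\mathcal V$, with variance $\int|F|^2w_i$. Put $\kappa(x)=\sup\{|F(x)|^2:F\in\mathcal V,\ \int|F|^2w_0\le1\}$. Then*
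$$\mathrm{KL}(Q_1|Q_0)\le\int\psi(w_1/w_0)\,\kappa\,w_0 .$$
*The same bound holds for the laws of $X$ on $J_T$ under spectral densities $w_0,w_1$, with $\mathcal V=\mathrm{span}\{e^{it\lambda}:t\in J_T\}$.*

*Proof.* Relative entropy is the supremum of its values on finite-dimensional marginals. For such a marginal, choose a basis $F_j$ that is orthonormal for $w_0$ and orthogonal for $w_1$. The entropy is $\sum_j\psi(\int|F_j|^2w_1)$, or half of this in the real case. Apply Jensen's inequality for each probability density $|F_j|^2w_0$, and use $\sum_j|F_j|^2\le\kappa$. ∎

## 4. The limit experiment

Let $PW$ be the space of $L^2(\mathbb R)$ functions with Fourier support in $[-\pi,\pi]$. For every real $\tau$, the family $(e_{k+\tau})_{k\in\mathbb Z}$ is an orthonormal basis of $PW$. Also $\|G\|_\infty\le\|G\|_2$ on $PW$, so $PW$ embeds continuously in $L^2(|x-u|^{-2\alpha}dx)$.

**Lemma 5.** *Let $W$ consist of $n$ consecutive integers and let $d=\mathrm{dist}(u,W)$. Uniformly for $a$ in compact subsets of $(0,1/2)$,*
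$$\|\Gamma_W(u,a)\|+\|\partial_a\Gamma_W(u,a)\|\le C,\qquad \Gamma_W(u,a)\ge c(n+d)^{-2a}I.$$
*If $d\ge n$, then also $\Gamma_W(u,a)\le Cd^{-2a}I$.*

*Proof.* At a unit vector $(c_k)$ the quadratic form equals $\int|G|^2|x-u|^{-2a}dx$, where $G=\sum_{k\in W}c_ke_k$. We have
$$\|G\|_2=1,\qquad |G(x)|^2\le\min\{1,\ n/(\pi\,\mathrm{dist}(x,W))^2\}.$$
The first bound holds because the weight and its $a$-derivative are bounded in $L^1+L^\infty$. At least half the mass of $|G|^2$ lies within distance $n$ of $W$, which gives the second. For the third, the region $|x-u|\le d/2$ contributes at most $Cnd^{-2}d^{1-2a}$, and its complement at most $(d/2)^{-2a}$. ∎

**Equivalence.** By (5), every $G\in PW$ satisfies
$$|G(x)|^2\le C(1+|x-u|)^{2\alpha}\int|G(y)|^2|y-u|^{-2\alpha}dy.$$
Lemma 4 and scaling therefore give
$$\mathrm{KL}(P_{u+v}|P_u)\le C\int\psi\Big(\Big|\frac{x}{x-v}\Big|^{2\alpha}\Big)(1+|x|^{-2\alpha})\,dx\le C\big(|v|+|v|^{1-2\alpha}\big). \tag{6}$$
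The integral converges because $2\alpha<1$ and the integrand is $O(x^{-2})$ at infinity. Thus the $P_u$ are equivalent.

**Translation.** For real $\tau$ put $Y^\tau_k=\sum_je_{k+\tau}(j)Y_j$. The series converges in every $L^2(P_u)$, and $Y$ is recovered from $Y^\tau$ by the inverse change of basis. Under $P_u$, the sequence $Y^\tau$ has law $P_{u-\tau}$. Hence, for each $u$,
$$L(u+\tau;Y)/L(\tau;Y)=L(u;Y^\tau)\quad\text{a.s.} \tag{7}$$
Once $L$ is known to be integrable, it follows that $p(\tau+\cdot)$ has the same law under $P_\tau$ as $p$ has under $P_0$. In particular, $2\pi(\zeta-\tau)$ has the law of $\xi_\alpha$ under $P_\tau$.

Call an interval $U$ a *$(\tau,n)$-window* if
$$[\tau-n,\tau+n]\subset U\subset[\tau-3n,\tau+3n],\qquad n\ge1.$$
Let $\Pi_U$ be the posterior law of $u$ given $(Y_k)_{k\in U}$ under the uniform prior on $U$, and let $\zeta_U$ be its mean. Put $\Pi_{\mathbb R}=\Pi$.

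**Lemma 6.**

*(i) Almost surely $\int L<\infty$. If $U$ is $\mathbb R$ or a $(\tau,n)$-window, then $E_\tau\Pi_U(|u-\tau|\ge R)\le Ce^{-cR}$, with constants depending only on $\alpha$.*

*(ii) If $U_n$ is a $(\tau_n,n)$-window, then $E_{\tau_n}[\mathrm{TV}(\Pi_{U_n},\Pi)+|\zeta_{U_n}-\zeta|^N]\to0$ for every $N\ge1$.*

*(iii) Under $P_\tau$, the variable $\Pi((-\infty,\tau])$ is uniform on $(0,1)$.*

*Proof.* (i) We use Schwartz's testing argument. Let $L_U(u)$ be the likelihood ratio of $P_u$ to $P_\tau$ on $(Y_k)_{k\in U}$. By (6) and the inequalities of Markov and Pinsker, for $\epsilon\le1$,
$$P_\tau\Big(\int_UL_U<\frac\epsilon2\Big)\le\frac2\epsilon\int_0^\epsilon E_\tau|L_U(\tau+v)-1|\,dv\le C\epsilon^{1/2-\alpha}.$$

We may assume that $R$ is large, and that $R\le3n$ if $U$ is a window. Let $B\subset U$ consist of the $\ell=\lfloor c_0R\rfloor$ integers nearest to $\tau$. If $c_0$ is small, Lemma 5 gives a number $\gamma=CR^{-2\alpha}$ such that
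$$\Gamma_B(\tau,\alpha)\ge4\gamma I,\qquad \Gamma_B(u,\alpha)\le\gamma I\quad\text{for all }|u-\tau|\ge R.$$
Let $A_R=\{\sum_{k\in B}|Y_k|^2\le2\gamma\ell\}$. Chernoff's bound for a sum of $\ell$ independent exponential variables shows that $P_\tau(A_R)$ and all these $P_u(A_R^c)$ are at most $e^{-cR}$.

With $I_R=\{u\in U:R\le|u-\tau|<R+1\}$, it follows that
$$E_\tau\Big[1_{A_R^c}\int_{I_R}L_U\Big]\le2e^{-cR}.$$
For $U=\mathbb R$, summing over integers $R$ and using Borel–Cantelli shows that $\int L<\infty$. In all cases,
$$E_\tau\Pi_U(I_R)\le e^{-cR}+C\epsilon^{1/2-\alpha}+4e^{-cR}/\epsilon .$$
Take $\epsilon=e^{-cR/2}$ and sum over $R,R+1,\dots$.

(ii) By an integer shift we may assume $\tau_n\in[0,1]$. Martingale convergence gives $E_0[L(u)\mid Y_k,\,k\in U_n]\to L(u)$ in $L^1(P_0)$ for each $u$. Integrating over $u$ shows that $\Pi_{U_n}$ and $\Pi$, both conditioned on $[-R,R]$, have TV distance tending to zero in $P_0$-probability. By (4) and (6), the same holds in $P_{\tau_n}$-probability. Part (i) lets us send $R\to\infty$, both for the measures and for their means. Together with Jensen's inequality, it also bounds all moments of $\zeta_{U_n}$ and $\zeta$, which gives uniform integrability.

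(iii) Take $\tau=0$ and put $H(v)=\Pi((-\infty,v])$. Since $p(v)=L(v)p(0)$, translation invariance gives, for bounded measurable $\chi$,
$$\begin{aligned}E_0\chi(H(0))&=\int E_0[\chi(H(0))p(v)]\,dv=\int E_v[\chi(H(0))p(0)]\,dv\\&=\int E_0[\chi(H(-v))p(-v)]\,dv=\int_0^1\chi .\qquad∎\end{aligned}$$

## 5. The Fourier coefficients of the data

In this section $T$ is large. All bounds are uniform over $\mathcal F(\alpha,\delta)$ and over $\alpha$ in compact subsets of $(0,1/2)$. Put
$$\theta=s/\Delta,\qquad k_0=\lfloor\theta\rfloor,\qquad\sigma^2=g(s)\Delta^{-2\alpha},\qquad z_k=Z_k/\sigma .$$
Let $w(x)=f(\Delta x)/\sigma^2$ on $\Lambda/\Delta$, and $w=0$ elsewhere. Then
$$w(x)\le C\min\big(\big||x|-\theta\big|,T\big)^{-2\alpha},\qquad\int w\le CT^{1-2\alpha}.$$
Splitting at $|x-\theta|=\delta/\Delta$ gives
$$\int_{|x-\theta|>R}\frac{w(x)}{(x-\theta)^2}\,dx\le CR^{-1-2\alpha}\qquad(1\le R\le T). \tag{8}$$

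Let $D_k=e_k$ in continuous time, and $D_k(x)=\sin\pi(x-k)/\{T\sin(\pi(x-k)/T)\}$ in discrete time. Direct computation gives
$$Ez_k\overline{z_l}=\int D_kD_l\,w,\qquad Ez_kz_l=\int D_kD_{-l}\,w .$$
Also $\int_{\Lambda/\Delta}D_kD_l=1_{k=l}$ for $|k-l|<T$, and $|D_k(x)|\le C/(1+|x-k|)$. In discrete time the distance in the last bound is taken modulo $T$. For $k=\pm\theta+o(T)$ and $x\in\Lambda/\Delta$, it is comparable to the ordinary distance.

**Lemma 7.**

*(i) If $k,l$ lie within $3K$ of $\theta$, then*
$$|Ez_k\overline{z_l}-\Gamma_{kl}(\theta,\alpha)|+|Ez_kz_l|\le CT^{-1/4}.$$

*(ii) If $k$ is in the range searched in Step 1 and $|k-\theta|>K/4$, then $E|z_k|^2\le CK^{-2\alpha}$.*

*(iii) If $|k-\theta|$ and $|l-\theta|$ lie in $[m/2,2^{r+3}m]$, then*
$$|Ez_k\overline{z_l}-w(k)1_{k=l}|+|Ez_kz_l|\le Cm^{-1-2\alpha}\log m .$$

*Proof.* (i) On $|x-\theta|\le\sqrt T$ we have $D_k\sqrt w=e_k|x-\theta|^{-\alpha}(1+O(T^{-1/2}))$. Outside this set, both $D_k\sqrt w$ and $e_k|x-\theta|^{-\alpha}$ have $L^2$ norm $O(T^{-1/4})$, the first by (8). Hence
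$$\big\|D_k\sqrt w-e_k\,|\cdot-\,\theta|^{-\alpha}\big\|_2\le CT^{-1/4}. \tag{9}$$
This gives the first estimate. The second follows because, up to $L^2$ errors $O(T^{-1/4})$, the functions $D_k\sqrt w$ and $D_{-l}\sqrt w$ have disjoint supports.

(ii) Within $K/8$ of $\pm\theta$ we have $|D_k|\le C/K$, so this region contributes $O(K^{-1-2\alpha})$. Elsewhere $w\le CK^{-2\alpha}$.

(iii) This is an estimate of the type introduced by Robinson [13]. The first difference equals $\int_{\Lambda/\Delta}(w(x)-w(k))D_kD_l\,dx$. Split it into three regions.

* On $m/4\le|x-\theta|\le2^{r+4}m$ we have $|w(x)-w(k)|\le Cm^{-1-2\alpha}|x-k|$. Also $|x-k||D_k(x)|\le C$, and the integral of $|D_l|$ over this region is $O(\log m)$.
* On $|x-\theta|<m/4$ we have $|D_kD_l|\le Cm^{-2}$, so the contribution is $O(m^{-1-2\alpha})$.
* On the remaining region $|D_kD_l|\le C(x-\theta)^{-2}$, and (8) gives $O(m^{-1-2\alpha})$.

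For $Ez_kz_l$ it suffices by symmetry to integrate over $x>0$, where $|D_{-l}|\le C/T$. The part $|x-\theta|\le\delta/\Delta$ contributes $O(T^{-1}m^{-2\alpha}\log m)$. The rest contributes $O(T^{-2}\int w)=O(T^{-1-2\alpha})$. ∎

By (3) and Lemmas 5 and 7(i), we can construct $Y\sim P_\theta$ on an extension of the probability space so that
$$P\big(z_k=Y_k\text{ for all }|k-\theta|\le3K\big)\ge1-CK^2T^{-1/4}. \tag{10}$$

**Lemma 8.** *The event $\mathcal E=\{|\tilde k-\theta|\le K/4\}$ satisfies $P(\mathcal E^c)=O(T^{-N})$ for every $N$.*

*Proof.* By Lemma 7(ii), the probability that $|z_k|^2>K^{-\alpha}$ for some searched $k$ with $|k-\theta|>K/4$ is at most $CT^2e^{-cK^\alpha}$.

Now take the $n=\lfloor K^{1/4}\rfloor$ integers nearest to $\theta$. By Lemmas 5 and 7(i), the real and imaginary parts of the corresponding $z_k$ have covariance matrix at least $cK^{-\alpha/2}I$. So the probability that all these $|z_k|^2$ are at most $K^{-\alpha}$ is bounded by $P(\chi^2_{2n}\le CnK^{-\alpha/2})\le e^{-cn}$. Both bounds are $O(T^{-N})$. ∎

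### Band averages

Define $S_i^\circ$ like $S_i$, but with the deterministic centre $k_0$, and put $\bar S_i=ES_i^\circ$. Lemma 7(iii) and a Riemann sum give
$$\bar S_i=\sigma^2(2^im)^{-2\alpha}\Big\{\Psi(2^im\Delta)+O\Big(\frac{\log m}m\Big)\Big\}, \tag{11}$$
where
$$\Psi(x)=\frac12\int_{1<|y|<2}|y|^{-2\alpha}\,\frac{g(s+xy)}{g(s)}\,dy=\eta(\alpha)+O(|x|).$$

By Lemma 7(iii), the real and imaginary parts of the $m^\alpha z_k$ in these bands have covariance matrix $\Sigma$ satisfying
$$\|\Sigma-\Sigma_0\|_{HS}=O(\log m). \tag{12}$$
Here $\Sigma_0$ is diagonal, with entries $m^{2\alpha}w(k)/2\asymp1$. In particular $\|\Sigma\|_{HS}^2=O(m)$.

On $\mathcal E$, the bands centred at $k_*$ and at $k_0$ differ only within a deterministic set of $O(K)$ indices. Therefore
$$\mathrm{Var}(S_i^\circ/\bar S_i)\le C/m,\qquad E\big[1_{\mathcal E}|S_i-S_i^\circ|\big]\le C\bar S_iK/m. \tag{13}$$

Since $m\ge cT^{2/3}$, all the ratios $S_i/\bar S_i$ are within $T^{-1/6}$ of $1$ with probability $1-O(T^{-1/3})$. Now use (11), $\rho(1)=0$ and $\rho'(1)=-1/(2\log2)$. With $\beta=1/(2r+5)$, we obtain
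$$P\big(|\hat\alpha-\alpha|+|\hat\sigma^2/\sigma^2-1|\le T^{-\beta}\big)\ge1-CT^{-1/3}. \tag{14}$$

## 6. Proof of Theorem 1

**Parts (a) and (b).** Write $\hat\theta=\hat s/\Delta$. On $\mathcal E$ we have $|k_*-\theta|\le3K/4$. So the interval $U$ of Step 3 is one of at most two deterministic $(\theta,K)$-windows.

Let $\Omega_T$ be the intersection of $\mathcal E$, the events in (10) and (14), and the event $\sum_{|k-\theta|\le3K}|Y_k|^2\le T^{\beta/2}$. By Markov's inequality and the bounds above, $P(\Omega_T^c)\le T^{-\beta/3}$ for large $T$.

On $\Omega_T$, Lemma 5 gives, uniformly in $u\in U$,
$$\|\sigma^{-2}\hat\Gamma(u)-\Gamma_W(u,\alpha)\|\le CT^{-\beta},\qquad\|\Gamma_W(u,\alpha)^{-1}\|\le CK.$$
The inverses of the two matrices, and their log-determinants, therefore differ by $O(K^2T^{-\beta})$. Up to a constant independent of $u$, the log-densities of $\hat\Pi$ and $\Pi_U$ differ by $O(K^2T^{-\beta/2})$. Hence, on $\Omega_T$,
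$$\mathrm{TV}(\hat\Pi,\Pi_U)\le T^{-\beta/3},\qquad|\hat\theta-\zeta_U|\le CKT^{-\beta/3}.$$

Off $\Omega_T$, Lemma 8 gives, for every $N$,
$$E\big[1_{\Omega_T^c}|\hat\theta-\theta|^N\big]\le(3K)^NT^{-\beta/3}+(CT^2)^NP(\mathcal E^c)\to0.$$
Also $E[1_{\Omega_T^c}|\zeta-\theta|^N]\to0$ by Lemma 6(i). Applying Lemma 6(ii) to each of the two possible windows, we conclude that
$$E\,\mathrm{TV}(\hat\Pi,\Pi)\to0,\qquad E|\hat\theta-\zeta|^N\to0. \tag{15}$$

Now $T(\hat s-s)=2\pi(\hat\theta-\theta)$, and $2\pi(\zeta-\theta)$ has the law of $\xi_\alpha$. This proves (a).

By (15) and Lemma 6(iii), $\hat\Pi((-\infty,\theta])$ converges to the uniform law. This gives the coverage in (b). The bound on the length follows from (15) and Lemma 6(i).

**Part (c).** The function $\log\Psi$ is $C^r$ near $0$, and $\rho(2^j)=0$ for $0\le j\le r$. Taylor's formula in (11) gives
$$\sum_i\rho_i\log\bar S_i=\alpha+o((m/T)^r)+O(m^{-1}\log m)=\alpha+o(m^{-1/2}).$$
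Over a $C^r$ ball the error is uniformly $O(m^{-1/2})$. Together with (13), this proves the last assertion of (c).

For fixed $f$, (13) gives $\sqrt m(\hat\alpha-\alpha)=\Xi+o_P(1)$, where
$$\Xi=\sqrt m\sum_i\rho_i(S_i^\circ/\bar S_i-1).$$
This is a centred quadratic form in the Gaussian vector of (12). Its matrix $A$ is diagonal, with entries $O(m^{-1/2})$. By (12) and a Riemann sum,
$$\mathrm{Var}\,\Xi=2\,\mathrm{tr}\,(A\Sigma)^2=2\,\mathrm{tr}\,(A\Sigma_0)^2+O(m^{-1/2}\log m)\to v_{\alpha,r}.$$
The eigenvalues $\mu_j$ of $\Sigma^{1/2}A\Sigma^{1/2}$ satisfy $\max_j|\mu_j|=O(m^{-1/2}\log m)$.

Fix $n$, and let $\ell$ be a fixed real linear functional of the vector $(z_{k_0+j})_{|j|\le2n}$. Adding zero eigenvalues if necessary, write $\Xi=\sum\mu_j(G_j^2-1)$ and $\ell=\sum c_jG_j$. Here the $G_j$ are independent standard normal variables and $\sum c_j^2=O(1)$. Then
$$Ee^{i(t\Xi+\ell)}=\prod_j\frac{e^{-it\mu_j}}{\sqrt{1-2it\mu_j}}\exp\Big(-\frac{c_j^2}{2(1-2it\mu_j)}\Big)=e^{-t^2v_{\alpha,r}/2}\,Ee^{i\ell}+o(1).$$
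So $\Xi$ is asymptotically normal and asymptotically independent of that vector. The vector converges in law along every subsequence on which $\theta-k_0$ converges.

For $U_n=[k_0-2n,k_0+2n]$, the variable $\zeta_{U_n}-k_0$ is, on the event in (10), a fixed continuous function of the vector. By (15) and Lemma 6(ii),
$$\lim_{n\to\infty}\limsup_{T\to\infty}E|\hat\theta-\zeta_{U_n}|=0.$$
The joint convergence follows.

**Part (d).** Lemma 7 and (11) involve only second moments. The variance of a quadratic form in the $\varepsilon_j$ is at most a constant times its Gaussian value, so (13) still holds. It remains to replace (10) and Lemma 8.

Write $z_k=\sum_jb_{kj}\varepsilon_j$. The transfer function of $(a_j)$ has modulus $\sqrt{2\pi f}$, so Fourier inversion gives
$$\sup_j|b_{kj}|\le CT^{-1/2}\int|D_k|\sqrt w\le CT^{-1/2}\log T. \tag{16}$$

We use two standard results on independent centred summands $\chi_j$. Both extend to convergent series by truncation.

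* *Yurinskii's coupling* [14, Ch. 10]. In $\mathbb R^d$, put $B=d\epsilon^{-3}\sum E\|\chi_j\|^3$. Then $\sum\chi_j$ can be coupled with a centred Gaussian vector of the same covariance so that their distance exceeds $3\epsilon$ with probability at most $CB(1+|\log B|/d)$.
* *The Fuk–Nagaev inequality* [15]. For real summands,
$$P\Big(\Big|\sum\chi_j\Big|\ge y\Big)\le C_qy^{-q}\sum E|\chi_j|^q+2\exp\Big(-c_qy^2\Big/\sum E\chi_j^2\Big).$$

Apply the first result to $(z_k)_{|k-\theta|\le3K}$ with $\epsilon=T^{-1/8}$. By (16), $B\le T^{-1/8+o(1)}$. Combining this with the Gaussian coupling (10), the vector is within $3T^{-1/8}$ of $(Y_k)_{|k-\theta|\le3K}$ with probability tending to one. In particular $P(|z_{k_0}|^2>K^{-\alpha})\to1$.

By the second result, (16) and Lemma 7(ii), the probability that $|z_k|^2>K^{-\alpha}$ for some searched $k$ with $|k-\theta|>K/4$ is at most
$$T^{1-(q-2)/2+o(1)}+CTe^{-cK^\alpha}\to0.$$
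Thus $P(\mathcal E)\to1$, and the event in (14) has probability tending to one.

The coupling error changes the log-density in Step 3 by $O(KT^{-1/8+\beta/4})$, which is at most a negative power of $T$. So the convergences in (15) hold in probability, and this is all that (d) requires. ∎

## 7. Proof of Theorem 2

### A pointwise bound

Let $d(\lambda)$ be the distance from $\lambda$ to $\{\pm s\}$. In discrete time, extend $d$ and $f_s$ periodically. Put $f^*=f_s\min(1,Td)^{2\alpha}\le f_s$. Then
$$f^*\asymp(1+|\lambda|)^{-p-2\alpha}(d+1/T)^{-2\alpha},$$
where the first factor is omitted in discrete time. Hence, for some $N$,
$$f^*(\lambda)\le Cf^*(\lambda')(1+T|\lambda-\lambda'|)^N. \tag{17}$$

Let $H$ be the closed span of $\{e^{it\lambda}:t\in J_T\}$ in $L^2(\Lambda,f_s)$. Apply (5) and (17) to finite linear combinations, summing over periods in discrete time. This gives
$$\kappa_T(\lambda):=\sup_{F\in H,\ \|F\|\le1}|F(\lambda)|^2\le CT/f^*(\lambda). \tag{18}$$
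In particular, the elements of $H$ are continuous, have polynomial growth, and have Fourier support in $[-T/2,T/2]$. The constants are locally uniform in $s$.

### Reduction to the limit experiment

Let $\mathbb P_{T,u}$ be the law of the observations under $f_{s+\Delta u}$. The symbols $\theta,k_0,\sigma,w$ refer to $f_s$. The next lemma says that the full data carry asymptotically no more information than the limit experiment.

**Lemma 9.** *There are Markov kernels $\mathcal K_T$ such that $\mathrm{TV}(\mathbb P_{T,u},\mathcal K_TP_{\theta+u})\to0$ for every fixed $u$.*

*Proof.* Let $W=\{k:|k-\theta|\le K\}$. Let $Q$ be the orthogonal projection in $H$ onto the span of the functions $D_{\pm k}(\cdot/\Delta)$, $k\in W$.

*Step 1.* We claim that, for every fixed $R$,
$$\sup\{|F(\lambda)|:F\in H,\ \|F\|\le1,\ QF=0,\ d(\lambda)\le R\Delta\}=o(T^{1/2-\alpha}). \tag{19}$$
By symmetry it suffices to work near $s$. Take any sequence $F_T$ of such functions and put $G_T(x)=\sigma\Delta^{1/2}F_T(s+\Delta x)$. Then $G_T$ has Fourier support in $[-\pi,\pi]$. By (17) and (18),
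$$|G_T(x)|^2\le C(1+|x|)^N,\qquad\int|G_T(x)|^2w(\theta+x)\,dx\le1 .$$

The convolution identity preceding (5) makes the $G_T$ locally equicontinuous. Pass to a subsequence on which $G_T\to G$ locally uniformly and $\theta-k_0\to\tau$. Then $G$ has polynomial growth and Fourier support in $[-\pi,\pi]$. By Fatou's lemma, $G\in L^2(|x|^{-2\alpha}dx)$.

The functions $G_T\sqrt{w(\theta+\cdot)}$ are bounded in $L^2$ and converge a.e., so they converge weakly to $G|x|^{-\alpha}$. By (9), for each fixed $j$,
$$(D_{k_0+j}\sqrt w)(\theta+\cdot)\to e_{j-\tau}|x|^{-\alpha}\quad\text{strongly in }L^2.$$
Since $QF_T=0$, the function $G$ is orthogonal in $L^2(|x|^{-2\alpha}dx)$ to every $e_{j-\tau}$, and hence to $PW$.

On the other hand, $G$ lies in the closure of $PW$. To see this, let $\chi$ be a Schwartz function with compact Fourier support and $\chi(0)=1$. For $0<a<1$ and small $\epsilon$, the function $G(ax)\chi(\epsilon x)$ belongs to $PW$. It tends to $G$ in the weighted norm as $\epsilon\to0$ and then $a\to1$.

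So $G=0$ for every subsequential limit. Since $\sigma\Delta^{1/2}\asymp T^{\alpha-1/2}$, this proves (19).

*Step 2.* Fix $u$, on which constants may now depend, and put $s'=s+\Delta u$. Define $A$ on $H$ by $\langle AF,G\rangle=\int F\overline G\,(f_{s'}-f_s)$. For large $R$, split $\Lambda$ into the near set $\{d\le R\Delta\}$ and the far set $\{d>R\Delta\}$. Write $A=A_{\rm near}+A_{\rm far}$ accordingly.

On the far set, $|f_{s'}/f_s-1|\le C\Delta/d$. On the near set,
$$\kappa_T\le C_RT^{1-2\alpha},\qquad\int_{\rm near}(f_s+f_{s'})\le C_RT^{2\alpha-1}.$$
These bounds, and the same bounds with $s$ and $s'$ interchanged, give $cI\le I+A\le CI$.

Summing over an orthonormal basis of $H$ and using (18),
$$\|A_{\rm far}\|_{HS}^2\le\int_{\rm far}(f_{s'}/f_s-1)^2\kappa_Tf_s\le CT\int_{\rm far}\frac{\Delta^2}{d^2}\le\frac CR .$$

Let $k_\lambda\in H$ represent evaluation at $\lambda$, so that $\|k_\lambda\|^2=\kappa_T(\lambda)$. The operator $A_{\rm near}$ is the integral of the rank-one operators $(f_{s'}-f_s)(\lambda)\langle\cdot,k_\lambda\rangle k_\lambda$ over the near set. By (19),
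$$\|A_{\rm near}(I-Q)\|_{HS}\le\int_{\rm near}|f_{s'}-f_s|\,\|k_\lambda\|\,\|(I-Q)k_\lambda\|\,d\lambda\to0 .$$
Letting $T\to\infty$ and then $R\to\infty$, we obtain
$$\|A-QAQ\|_{HS}\le2\|A(I-Q)\|_{HS}\to0. \tag{20}$$

*Step 3.* Given $Y$, let $\mathcal K_T$ draw $X$ from its Gaussian conditional law under $f_s$ given $Z_W=\sigma Y_W$.

Under $P_{\theta+u}$, the law of $\sigma Y_W$ is within TV distance $o(1)$ of the law of $Z_W$ under $f_{s'}$. This follows from (3) and Lemmas 5 and 7(i), because the values of $\sigma$ for $s$ and $s'$ differ by a factor $1+O(1/T)$.

If the input has exactly the law of $Z_W$ under $f_{s'}$, the output is Gaussian with covariance operator $I+QAQ$ on $H$. The law $\mathbb P_{T,u}$ has covariance operator $I+A\ge cI$. Applying (3) and (20) to all finite-dimensional marginals completes the proof. ∎

### Completion of the proof

**Part (a).** Theorem 1(a) gives the upper bound.

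For the lower bound, put the uniform prior on $u\in[-M,M]$. Projecting $(\tilde s-s)/\Delta$ onto this interval can only reduce its error, and makes the loss bounded. By Lemma 9 and dominated convergence, the Bayes risk for $u$ is at least $r_M-o(1)$. Here $r_M$ is the Bayes risk in the family $(P_{\theta+u})_{|u|\le M}$.

The Bayes rule in that family is a posterior mean. Let $\zeta[a,a']$ denote the mean of $\Pi$ conditioned on $[a,a']$. By (7),
$$r_M=\frac12\int_{-1}^1E_0\,\zeta[-M(1+y),\,M(1-y)]^2\,dy,$$
which does not depend on $\theta$. For $|y|<1$, the conditional mean tends almost surely to $\zeta$ as $M\to\infty$. Fatou's lemma gives $\liminf r_M\ge E_0\zeta^2$. Multiplying by $(T\Delta)^2=4\pi^2$ proves (a).

**Part (b).** Choose $t_0>0$ with $\mu((-t_0,\infty))>1/2$, and put $u=(t+t_0)/(2\pi)$. By regularity, the event $B_T=\{T(\tilde s-s)\ge t\}$ satisfies
$$\liminf\mathbb P_{T,u}(B_T)>1/2,\qquad\limsup\mathbb P_{T,0}(B_T)\le\mu([t,\infty)).$$
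Lemma 9 turns $B_T$ into a randomised test between $P_{\theta+u}$ and $P_\theta$ with the same two properties. Now (4) and (6) give
$$\tfrac12\log\frac1{\mu([t,\infty))}\le C(1+t+t_0).$$

**Part (c).** We use a two-point perturbation in the manner of [11]. Put $\omega=T^{-1/9}$ and $\epsilon=c_1\omega^4$. Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Define an even function $\ell$ by
$$\ell(\lambda)=\chi\Big(\frac\lambda\omega\Big)\log|\lambda^2-s^2|+\chi\Big(\frac{\lambda-s}\omega\Big)\log\frac{|\lambda-s|}\omega\qquad(\lambda\ge0).$$
Let $f_0=h_0|\lambda^2-s^2|^{-2\alpha}$ and $f_1=f_0e^{-2\epsilon\ell}$. Then $f_1$ has the form (1), with exponent $\alpha+\epsilon$ and
$$h_1=h_0\exp\big\{2\epsilon(\log|\lambda^2-s^2|-\ell)\big\}.$$

The function $\log|\lambda^2-s^2|-\ell$ is smooth and vanishes near $0$. It is $O(\log T+\log(2+|\lambda|))$, and its derivatives of order $1\le j\le4$ are $O(\omega^{-j})$. Hence, for large $T$, the function $h_1$ satisfies all the conditions of (1), and $\|h_1-h_0\|_{C^4}\le Cc_1$.

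Use Lemma 4, (18) and $\psi(e^x)\le x^2e^{|x|}$. Since $T\omega\ge1$, the relative entropy between the laws of the observations is at most
$$CT\omega\epsilon^2\Big(1+\int_{-1}^1(\log|y|)^2|y|^{-2\alpha-2\epsilon}dy\Big)\le Cc_1^2.$$
Choose $c_1$ so small that $\|h_1-h_0\|_{C^4}\le\varepsilon_0$ and the TV distance is at most $1/2$. Every estimator then errs by at least $\epsilon/2$, with probability at least $1/4$, under one of the two laws. ∎

## 8. Proof of Proposition 3

The reflection $Y_k\mapsto Y_{-k}$ exchanges $P_u$ and $P_{-u}$, which gives symmetry. The upper tail bound follows from Lemma 6(i) and Jensen's inequality. The lower tail bound is Theorem 2(b) applied to $\hat s$, which is regular by Theorem 1(a).

For the variance bound, put $\nu=1/2-\alpha$ and let $\mathcal H$ be the closure of $PW$ in $L^2(|x|^{-2\alpha}dx)$. Consider the entire functions
$$\phi_n(x)=\sqrt{n+\nu}\;x^{-\nu}J_{n+\nu}(\pi x),\qquad n\ge0.$$
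We use three classical facts about Bessel functions [16].

First, by Gegenbauer's integral, $\phi_n$ is a nonzero multiple of $\int_{-1}^1e^{i\pi xt}(1-t^2)^{-\alpha}C_n^\nu(t)\,dt$, where $C_n^\nu$ is a polynomial of degree $n$. Since $\alpha<1/2$, the $\phi_n$ span a dense subspace of $PW$.

Second, $\int_0^\infty J_{n+\nu}(x)J_{l+\nu}(x)\,dx/x=1_{n=l}/(2n+2\nu)$ when $n-l$ is even. Together with parity, this makes $(\phi_n)$ an orthonormal basis of $\mathcal H$.

Third, the recurrence relations give
$$\phi_n'=\frac\pi2\left(\frac{n\,\phi_{n-1}}{\sqrt{(n+\nu-1)(n+\nu)}}-\frac{(n+2\nu)\,\phi_{n+1}}{\sqrt{(n+\nu)(n+\nu+1)}}\right),$$
where the first term is absent for $n=0$.

So differentiation, which is bounded on $PW$, extends to a bounded operator $\partial$ on $\mathcal H$, and $e^{u\partial}$ is translation by $u$. The only nonzero entries of $\partial+\partial^*$ are at positions $(n,n+1)$ and $(n+1,n)$. They equal $\pi\alpha/\sqrt{(n+\nu)(n+\nu+1)}$. The sum of their squares telescopes:
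$$\|\partial+\partial^*\|_{HS}^2=\frac{2\pi^2\alpha^2}\nu=\frac{4\pi^2\alpha^2}{1-2\alpha}.$$

The covariance operator of $P_u$ on $\mathcal H$ is
$$e^{u\partial^*}e^{u\partial}=I+\int_0^ue^{v\partial^*}(\partial+\partial^*)e^{v\partial}\,dv.$$
Write its eigenvalues as $1+a_j$. As $u\to0$, Gaussian integration gives
$$E_0(L(u)-1)^2=\prod_j(1-a_j^2)^{-1}-1=\frac{4\pi^2\alpha^2}{1-2\alpha}\,u^2+o(u^2).$$
By (7), $u=E_u\zeta-E_0\zeta=E_0[\zeta(L(u)-1)]$. Apply Cauchy–Schwarz and let $u\to0$. This gives $V_\alpha=4\pi^2E_0\zeta^2\ge(1-2\alpha)/\alpha^2$. ∎
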